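\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\def\para{\vspace{2mm}}
\def\ord{{\rm ord}}
\def\trdeg{{\rm trdeg}}
\def\perf{{\rm perf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}


\begin{document}
\title{Solutions of partial difference polynomials by algebraic prolongation and specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An existence theorem is proved for difference polynomials in any finite number $m$ of commuting operators. If the operators of the coefficient field extend to its algebraic closure, then every irreducible difference polynomial in $n$ unknowns has a solution, which is the generic zero of a component of dimension $n-1$. This was proved by Cohn in 1948 for $m=1$ and by Bentsen in 1971 for $m=2$, and the hypothesis is necessary. The equation is prolonged to a system whose initial data are generic, and a specialization argument shows that the algebraic closure of such data carries an essentially unique action of the operators. As an application, every solution in an algebraically closed difference field lies on a component of dimension $n-1$. This fails for other solutions as soon as $m\geq 2$, and so does the Jacobi bound.
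\end{abstract}

\section{Introduction}

Algebraic difference equations in several independent variables describe recurrences on lattices, and their algebraic theory has been developed in parallel with differential algebra \cite{Cohn}, \cite{Levin}. The first question for such a theory is whether a single equation has a solution at all. This work answers it for any number of operators. Let us consider, over $\bbQ$, the difference polynomial
\begin{equation}\label{eq-conic}
C(y)=y^2+(\sigma_1y)^2+(\sigma_2y)^2-2(y\,\sigma_1y+y\,\sigma_2y+\sigma_1y\,\sigma_2y).
\end{equation}
A solution is an element of a field on which $\sigma_1$ and $\sigma_2$ act as commuting endomorphisms. If $y\neq 0$ is a solution and $\rho=(\sigma_2y-y-\sigma_1y)/2y$, then $\sigma_1y=\rho^2y$ and $\sigma_2y=(1+\rho)^2y$. Computing $\sigma_1\sigma_2y$ in two ways gives
\[\rho\,(1+\sigma_1\rho)=\pm(1+\rho)\,\sigma_2\rho,\]
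and both signs occur. Thus the transforms of an irreducible polynomial may define a reducible variety. To solve the equation cell by cell one has to choose components, and only choices that are invariant under all translations produce a difference field. It is not clear that such choices exist in general.

\para
For one operator they do. Cohn proved in \cite{Cohn48} that every nonconstant ordinary difference polynomial has a solution. It is also known that all the components of such a polynomial in $n$ unknowns have dimension $n-1$, see \cite{Cohn}. Later, the solvability of ordinary systems was described by geometric axioms \cite{CH}, and Hrushovski used Frobenius automorphisms to prove the dimension theorem and the Jacobi bound for them \cite{HFrob}.

\para
The partial case was studied by Bentsen \cite{Ben}. He found that commuting operators need not extend to the algebraic closure of a field, and that a polynomial may then have no solution. He proved that the existence of such an extension is necessary for the existence theorem, for every number $m$ of operators, and that it is sufficient for $m=2$. An account is given in \cite{Levin}, Chapter 7. To our knowledge, sufficiency has remained open for $m\geq 3$. The geometric axioms are not available here, since Hrushovski showed that fields with two commuting automorphisms have no model companion, see \cite{Kikyo}.

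The difficulty is the following. A solution is naturally built one layer of the lattice at a time, and each new layer is algebraic over the previous ones. The $m-1$ operators acting along a layer must then be extended to an algebraic extension, compatibly with the remaining operator. One operator can always be extended, but two commuting ones cannot (Example \ref{ex-bad}).

\para
We prove that Bentsen's condition is sufficient for every $m$, in any characteristic. The scheme resembles Rueda's construction of differential resultant formulas \cite{Rueda}. There, a sparse system is prolonged until no order of derivation is missing, the extended system is studied as a generic algebraic one, and the conclusions are carried back by a specialization that is prevented from vanishing. No result of \cite{Rueda} is needed, but we use three analogous ingredients. The support of the equation is completed to a strip without gaps. The values on that strip are taken to be generic. A nonvanishing specialization then separates the algebraic functions that depend on different finite sets of these values.

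\para
In Section \ref{sec-solutions} the problem is stated precisely. In Section \ref{sec-closure} we show that a torsion free group which permutes indeterminates freely acts on the algebraic closure of the field they generate, in an essentially unique way. This is applied in Section \ref{sec-system} to solve a class of systems of $N$ equations in $N$ unknowns. The existence theorem (Theorem \ref{thm-main}) is obtained in Section \ref{sec-existence}. In Section \ref{sec-dimension} we extend the theorem on the dimension of components to solutions in algebraically closed difference fields. We also show that for $m\geq 2$ it is false without this restriction, and that the Jacobi bound is false as well.

\section{Solutions of difference polynomials}\label{sec-solutions}

Let $m\geq 1$. Let $\Theta$ be the free commutative monoid and $G$ the free abelian group on $\sigma_1,\ldots,\sigma_m$, both written multiplicatively. A {\sf difference field} is a field on which $\Theta$ acts by endomorphisms. A {\sf $G$-field} is a field on which $G$ acts by automorphisms.

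Given a difference field $F$, we denote by $F\{y_1,\ldots,y_n\}$ the ring of polynomials in the variables $\theta y_j$, $\theta\in\Theta$. For a $G$-field $K$ we also use the ring $K\{y_1,\ldots,y_n\}^*$ of polynomials in the variables $gy_j$, $g\in G$. Irreducibility always refers to these polynomial rings. A {\sf solution} of a set of difference polynomials over $F$ is a common zero $\eta=(\eta_1,\ldots,\eta_n)$ in a difference field extension of $F$. The difference ring and the difference field that it generates are $F\{\eta\}$ and $F\langle\eta\rangle$. We say that $\eta$ is a {\sf specialization} of $\xi$ if $\xi\mapsto\eta$ defines a difference $F$-homomorphism $F\{\xi\}\to F\{\eta\}$. The specialization is proper if this map is not injective.

\para
We use the next standard facts, for which we refer to \cite{Levin}, Chapters 2 and 4.
\begin{enumerate}
\item[(D1)] Every difference field $F$ is contained in a $G$-field $F^*$, its inversive closure, each of whose elements has a transform in $F$. It is a directed union of copies of $F$, so it is algebraically closed if $F$ is. Difference subrings of difference fields also have inversive closures, to which their difference homomorphisms extend.

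\item[(D2)] Up to isomorphism, a set of difference polynomials has finitely many solutions that are not proper specializations of other solutions. They are the generic zeros of its {\sf components}. Every solution is a specialization of one of them, and is then said to lie on that component.

\item[(D3)] The {\sf dimension} of $\eta$ over $F$ is the largest number of its coordinates whose transforms are algebraically independent over $F$. It equals the transformal transcendence degree of $F\langle\eta\rangle$ over $F$, and it does not increase under specialization or when $F$ is enlarged. The dimension of a component is that of its generic zero.
\end{enumerate}

\begin{defi}
A difference field is {\sf closable} if the action of $\Theta$ extends to its algebraic closure. A solution $\eta$ is closable if $F\langle\eta\rangle$ is.
\end{defi}

By (D1), $F$ is closable if and only if it is a difference subfield of an algebraically closed $G$-field. For $m=1$ every difference field is closable. The next example is of the kind discovered in \cite{Ben}.

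\begin{ex}\label{ex-bad}
Let $m\geq 2$ and let $K$ be a field of characteristic different from $2$, with trivial action. On the rational function field $F_0=K(r,x)$ define
\[\sigma_1r=r,\quad \sigma_1x=r^2x,\qquad \sigma_2r=-r,\quad \sigma_2x=(1+r)^2x,\]
and let the other operators act trivially. These automorphisms commute. If $\alpha^2=x$ in a difference field extension, then $\sigma_1\alpha=\pm r\alpha$ and $\sigma_2\alpha=\pm(1+r)\alpha$, which gives $\sigma_1\sigma_2\alpha=-\sigma_2\sigma_1\alpha$. Thus $y^2-x$ has no solution and $F_0$ is not closable.
\end{ex}

Let $P\in F\{y_1,\ldots,y_n\}\setminus F$ be irreducible and let $\cV(P)$ be the set of variables $\theta y_j$ that appear in $P$. Our goal is to obtain a solution $\eta$ with the properties required in \cite{Ben}, namely:
\begin{itemize}
\item[(S1)] $\eta$ has dimension $n-1$ over $F$,
\item[(S2)] every polynomial in $F[\cV(P)]$ that vanishes at $\eta$ is a multiple of $P$,
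\item[(S3)] $\eta$ is not a proper specialization of any solution of $P$.
\end{itemize}

\section{Algebraic closure associated to generic data}\label{sec-closure}

In this section $K$ is an algebraically closed field, $X$ is a set of algebraic indeterminates over $K$, and $\Omega$ is an algebraic closure of $K(X)$. The perfect closure of a subfield $E$ of $\Omega$ is denoted by $E^{\perf}$, so that $E^{\perf}=E$ in characteristic zero. For a finite set $T\subset X$ and an integer $k\geq 0$, we define
\begin{itemize}
\item $\Omega_T$, the algebraic closure of $K(T)$ in $\Omega$,
\item $B_T$, the compositum of $K(T)^{\perf}$ and the fields $\Omega_U$ with $U\subsetneq T$,
\item $E_k$, the compositum of $K(X)^{\perf}$ and the fields $\Omega_U$ with $|U|\leq k$.
\end{itemize}
Observe that $E_0=K(X)^{\perf}$, that $\Omega=\cup_kE_k$, and that $B_T\subset E_{k-1}$ if $|T|=k\geq 1$.

\para
The next two lemmas are the case of algebraically closed fields of the uniqueness of independent amalgams of models. This is due to Shelah \cite{Shelah}, Chapter XII, see also \cite{CH} and \cite{HGr}. We include direct proofs.

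\begin{lem}\label{lem-spec}
Let $T\subset X$ be finite and nonempty. Let $E$ be the compositum of $K(X)^{\perf}$ and all the fields $\Omega_U$ with $T\not\subset U$. Then $\Omega_T$ and $E$ are linearly disjoint over $B_T$.
\end{lem}
\begin{proof}
A compositum of perfect fields is perfect, so $\Omega_T$ is Galois over $B_T$. Since $B_T\subset E$, it is enough to prove that every $c\in\Omega_T\cap E$ belongs to $B_T$.

We can write $c=a/b$ with $a,b\in K[e_1,\ldots,e_s]$ and $b\neq 0$, where each $e_j$ is of one of the following types:
\begin{enumerate}
\item an element of $X$ or, in characteristic $p$, a $p$-power root of one,
\item an element of some $\Omega_U$ with $T\not\subset U$.
\end{enumerate}
In the second case, there is a nonzero $d_j\in\Omega_{U\cap T}[U\setminus T]$ such that $d_je_j$ is integral over this ring. Replacing $e_j$ by $d_j$ and $d_je_j$, and changing $a$ and $b$ accordingly, we may assume that $e_j$ is integral over $\Omega_{U\cap T}[U\setminus T]$.

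Let $Z$ be the finite set of indeterminates outside $T$ that are involved in these data. The domain $R=\Omega_T[Z,e_1,\ldots,e_s]$ is integral over the polynomial ring $\Omega_T[Z]$. Hence $b$ divides in $R$ a nonzero polynomial $q\in\Omega_T[Z]$. Since $K$ is infinite, we can specialize $Z$ to values in $K$ so that $q$ does not vanish. By integrality, this specialization extends to an $\Omega_T$-algebra homomorphism
\[\Xi:R\to\Omega_T,\quad\mbox{with }\Xi(b)\neq 0.\]
If $e_j$ is of the first type, then $\Xi(e_j)\in K(T)^{\perf}$. If it is of the second type, then $\Xi(e_j)$ is integral over $\Omega_{U\cap T}$, so it belongs to $\Omega_{U\cap T}$, where $U\cap T\subsetneq T$. In both cases $\Xi(e_j)\in B_T$. Applying $\Xi$ to $cb=a$ we obtain $c=\Xi(a)/\Xi(b)\in B_T$.
\end{proof}

\begin{lem}\label{lem-glue}
Let $k\geq 1$ and let $\psi:E_{k-1}\to M$ be an embedding into a field $M$. For each $T\subset X$ with $|T|=k$, let $\psi_T:\Omega_T\to M$ be an embedding that agrees with $\psi$ on $B_T$. Then there is a unique embedding $E_k\to M$ extending $\psi$ and all the $\psi_T$.
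\end{lem}
\begin{proof}
Uniqueness is clear, so it is enough to treat finitely many sets $T$, which we adjoin one at a time. Let $E'$ be the compositum of $E_{k-1}$ and some fields $\Omega_U$ with $|U|=k$ and $U\neq T$, and assume that the embedding is defined on $E'$. We have $B_T\subset E'\subset E$, with $E$ as in Lemma \ref{lem-spec}. Therefore $E'\Omega_T=E'\otimes_{B_T}\Omega_T$, and the embeddings of the two factors define an embedding of the compositum.
\end{proof}

Let $H$ be a torsion free group that acts on $K$ by automorphisms and acts freely on $X$. Then $H$ acts on $K(X)$. Observe that $H$ also acts freely on the nonempty finite subsets of $X$. Indeed, if $hT=T$, then a positive power of $h$ fixes an element of $T$, so $h=1$.

\begin{thm}\label{thm-closure}
Under these assumptions, the following statements hold.
\begin{enumerate}
\item The action of $H$ on $K(X)$ extends to $\Omega$.
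\item Fix such an extension, and let $M$ be an algebraically closed field with an action of $H$. Every $H$-equivariant embedding $K(X)\to M$ extends to an $H$-equivariant embedding $\Omega\to M$.
\end{enumerate}
\end{thm}
\begin{proof}
Actions and embeddings extend uniquely to $E_0$, and equivariance is preserved. In both parts we pass from $E_{k-1}$ to $E_k$, after choosing a representative $T$ in each $H$-orbit of subsets of $X$ with $k$ elements. Every such subset equals $hT$ for a unique representative $T$ and a unique $h\in H$.
\begin{enumerate}
\item Assume that $H$ acts on $E_{k-1}$. An element $h$ maps $K(U)$ onto $K(hU)$, so it maps $\Omega_U$ onto $\Omega_{hU}$ for $|U|<k$, and $B_T$ onto $B_{hT}$. For each representative $T$ and each $h$, choose an isomorphism $\rho_{h,T}:\Omega_T\to\Omega_{hT}$ extending $h|_{B_T}$. Given $f\in H$, define $f$ on $\Omega_{hT}$ as
\[\rho_{fh,T}\circ\rho_{h,T}^{-1}:\Omega_{hT}\to\Omega_{fhT}.\]
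This agrees with the given action on $B_{hT}$. By Lemma \ref{lem-glue} we obtain an endomorphism of $E_k$ for each $f$. The identities that define a group action hold on $E_{k-1}$ and on every $\Omega_{hT}$, so they hold on $E_k$.

\item Assume that $\psi:E_{k-1}\to M$ is equivariant. For each representative $T$, extend $\psi|_{B_T}$ to an embedding $\psi_T:\Omega_T\to M$, and define $\psi_{hT}=h\circ\psi_T\circ h^{-1}$ on $\Omega_{hT}$. This agrees with $\psi$ on $B_{hT}$. The embedding $E_k\to M$ given by Lemma \ref{lem-glue} is equivariant, because it is so on generators.
\end{enumerate}
\end{proof}

For $H=\bbZ$ the second statement also follows from classical results on the compatibility of ordinary difference fields, see \cite{Cohn} and \cite{CH}. Taking $H=G$ in the first statement, we obtain the next consequence.

\begin{cor}\label{cor-free}
Let $K$ be an algebraically closed $G$-field. The field of fractions of $K\{y_1,\ldots,y_n\}^*$ has an algebraic closure that is a $G$-field extension of it.
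\end{cor}

\section{A system of $N$ equations in $N$ unknowns}\label{sec-system}

Let $K$ be an algebraically closed $G$-field and $N\geq 1$. We consider elements $g_1,\ldots,g_N$ of $G$ and a variety $W\subset\bbA^N\times\bbA^N$ over $K$, verifying:
\begin{itemize}
\item[(W1)] there is a surjective homomorphism $\lambda:G\to\bbZ$ with $\lambda(g_i)>0$, $i=1,\ldots,N$,
\item[(W2)] $W$ is irreducible of dimension $N$, and both projections $W\to\bbA^N$ are dominant.
\end{itemize}
No invariance of $W$ under $G$ is assumed. We want to solve the system
\begin{equation}\label{eq-system}
(y_1,\ldots,y_N,\,g_1y_1,\ldots,g_Ny_N)\in W.
\end{equation}
Let $H=\ker\lambda$ and choose $\tau\in G$ with $\lambda(\tau)=1$, so that $G=H\times\langle\tau\rangle$. We prolong \eqref{eq-system} by all the elements of $H$. For the unknown $y_i$, the prolonged system only involves the layers $\lambda=0$ and $\lambda=\lambda(g_i)$. To fill the gap between them, we define
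\[I_t:=\{(i,g)\mid 1\leq i\leq N,\ g\in G,\ t\leq\lambda(g)<t+\lambda(g_i)\},\quad t=0,1.\]
The set $I_1$ is obtained from $I_0$ by removing the pairs $(i,h)$ and adding the pairs $(i,hg_i)$, for $h\in H$. The map $(i,g)\mapsto(i,\tau g)$ is a bijection from $I_0$ to $I_1$.

\para
Let $x_{i,g}$, $(i,g)\in I_0$, be algebraic indeterminates over $K$, and let $A$ be an algebraic closure of the field that they generate. The group $H$ permutes them freely by $hx_{i,g}=x_{i,hg}$. By Theorem \ref{thm-closure} (1), we can fix an extension of this action to $A$.

By (W2), there is $z=(z_1,\ldots,z_N)\in A^N$ such that $(x_{1,1},\ldots,x_{N,1},z_1,\ldots,z_N)$ is a generic point of $W$ over $K$. Here the second index $1$ is the identity of $G$. Let us define
\[x_{i,hg_i}:=hz_i,\quad h\in H,\ i=1,\ldots,N.\]
Thus $x_{i,g}\in A$ is defined for all $(i,g)\in I_0\cup I_1$, and $hx_{i,g}=x_{i,hg}$ holds for all these pairs.

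\begin{lem}\label{lem-basis}
The family $x_{i,g}$, $(i,g)\in I_1$, is a transcendence basis of $A$ over $K$.
\end{lem}
\begin{proof}
By (W2), each of the tuples $(x_{i,1})_i$ and $(z_i)_i$ is algebraic over the field generated by the other one over $K$. Applying $h\in H$, the same is true of $(x_{i,h})_i$ and $(x_{i,hg_i})_i$. Hence $A$ is algebraic over the field generated by the family.

Let $K'$ be generated over $K$ by the $x_{i,g}$ with $(i,g)\in I_0\cap I_1$, which are algebraically independent. Given a finite set $T\subset H$, the $N|T|$ elements $x_{i,h}$, $h\in T$, are algebraically independent over $K'$. They are algebraic over the field generated by the $N|T|$ elements $x_{i,hg_i}$, $h\in T$. So the latter are also algebraically independent over $K'$.
\end{proof}

\begin{thm}\label{thm-system}
Under assumptions {\rm (W1)} and {\rm (W2)}, there exist an algebraically closed $G$-field $A\supset K$ and $a_1,\ldots,a_N\in A$ such that
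\begin{enumerate}
\item $(a_1,\ldots,a_N,g_1a_1,\ldots,g_Na_N)$ is a generic point of $W$ over $K$,
\item the elements $ga_i$, with $0\leq\lambda(g)<\lambda(g_i)$, form a transcendence basis of $A$ over $K$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem-basis}, there is an embedding
\[\varphi:K(x_{i,g}\mid(i,g)\in I_0)\to A,\qquad \varphi|_K=\tau,\quad\varphi(x_{i,g})=x_{i,\tau g}.\]
It is $H$-equivariant because $G$ is abelian. By Theorem \ref{thm-closure} (2), it extends to an $H$-equivariant embedding $\varphi:A\to A$. The image is algebraically closed, and it contains $K$ and a transcendence basis, so $\varphi$ is an automorphism. Letting $\tau$ act as $\varphi$, we obtain an action of $G=H\times\langle\tau\rangle$ on $A$ that extends the action on $K$.

Let $a_i=x_{i,1}$. By induction on $k$, we have $\tau^ka_i=x_{i,\tau^k}$ for $0\leq k\leq\lambda(g_i)$. Therefore $ga_i=x_{i,g}$ whenever $0\leq\lambda(g)\leq\lambda(g_i)$. In particular $g_ia_i=z_i$, and both statements follow.
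\end{proof}

\begin{cor}
Assume {\rm (W1)}. Let $f_1,\ldots,f_N\in K[u_1,\ldots,u_N,u'_1,\ldots,u'_N]$ have a common zero in $K^{2N}$ at which $\det(\partial f_i/\partial u_j)$ and $\det(\partial f_i/\partial u'_j)$ are both nonzero. Then the system
\[f_i(y_1,\ldots,y_N,g_1y_1,\ldots,g_Ny_N)=0,\quad i=1,\ldots,N,\]
has a solution in an algebraically closed $G$-field extension of $K$.
\end{cor}
\begin{proof}
At the given zero, the variety $f_1=\cdots=f_N=0$ is smooth of dimension $N$ and both projections are \'etale. Its component through that point verifies (W2).
\end{proof}

\begin{ex}
Assumption {\rm (W1)} cannot be omitted. Take $g_1=\sigma_1$, $g_2=\sigma_1^{-1}$, and let $W$ be given by $u'_1=u_2$, $u'_2=u_1+1$. Then {\rm (W2)} holds, but \eqref{eq-system} implies $y_1=y_1+1$.
\end{ex}

\section{The existence theorem}\label{sec-existence}

We can now solve an arbitrary difference polynomial, by writing it in the form \eqref{eq-system}. The homomorphism $\lambda$ is chosen so that each layer contains at most one point of the support.

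\begin{thm}\label{thm-main}
Let $F$ be a closable difference field with $m\geq 1$ operators, and let $P\in F\{y_1,\ldots,y_n\}\setminus F$ be irreducible. Then $P$ has a closable solution $\eta$ that verifies {\rm (S1)}, {\rm (S2)} and {\rm (S3)}. Up to isomorphism, $P$ has only finitely many solutions verifying {\rm (S3)}.
\end{thm}
\begin{proof}
The last claim is (D2). Let $K\supset F^*$ be an algebraically closed $G$-field. We may assume that $y_1$ appears in $P$. Let $S=\{s\in\Theta\mid sy_1\in\cV(P)\}$. For $b$ large, the surjective homomorphism $\lambda:G\to\bbZ$ given by $\lambda(\sigma_i)=b^{i-1}$ is injective on $S$. We write
\[S=\{s_0,\ldots,s_N\},\qquad\lambda(s_0)<\cdots<\lambda(s_N).\]

\para
\noindent 1. {\it Reduction to one unknown.} By Corollary \ref{cor-free}, the algebraic closure $K_1$ of the field of fractions of $K\{y_2,\ldots,y_n\}^*$ is a $G$-field. Let $\eta_j\in K_1$ be the element $y_j$, for $j\geq 2$. Let $F_1\subset K_1$ be generated over $F$ by the transforms of $y_2,\ldots,y_n$ that appear in $P$. By Gauss's lemma, $P$ is irreducible in $F_1[s_0y_1,\ldots,s_Ny_1]$. Let $P_1$ be an irreducible factor of $P$ over $K_1$. Up to a constant factor, $P$ is a product of powers of conjugates of $P_1$ over $F_1$. Hence $P_1$ involves each of the variables $s_0y_1,\ldots,s_Ny_1$.

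\para
\noindent 2. {\it Construction of $\eta_1$.} If $N=0$, then $P_1$ is linear and it has a zero $\eta_1$ in $A:=K_1$. Assume $N\geq 1$. Let $g_i=s_is_{i-1}^{-1}$, $i=1,\ldots,N$, and let $W$ be defined over $K_1$ by
\[u'_i=u_{i+1},\quad i=1,\ldots,N-1,\qquad P_1(u_1,\ldots,u_N,u'_N)=0.\]
Assumption (W1) holds by the choice of $\lambda$. The variety $W$ is isomorphic to the hypersurface $P_1=0$. Its two projections are dominant because $P_1$ involves its last and its first variable. So (W2) holds too.

Let $A$ and $a_1,\ldots,a_N$ be given by Theorem \ref{thm-system} over $K_1$, and let $\eta_1=s_0^{-1}a_1$. The equations of $W$ give $a_i=s_{i-1}\eta_1$ and $g_Na_N=s_N\eta_1$. Thus, for every $N\geq 0$,
\begin{itemize}
\item[(a)] $(s_0\eta_1,\ldots,s_N\eta_1)$ is a generic zero of $P_1$ over $K_1$,
\item[(b)] the $g\eta_1$ with $\lambda(s_0)\leq\lambda(g)<\lambda(s_N)$ are algebraically independent over $K_1$.
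\end{itemize}
In particular $\eta=(\eta_1,\ldots,\eta_n)\in A^n$ is a closable solution of $P$.

\para
\noindent 3. {\it Properties} (S1) {\it and} (S2). The transforms of $\eta_2,\ldots,\eta_n$ are algebraically independent over $F$, and $P(\eta)=0$. This gives (S1). If $Q\in F[\cV(P)]$ vanishes at $\eta$, then $P_1$ divides $Q$ by (a). So $P$ and $Q$ are not coprime over $K_1$, and hence they are not coprime over $F_1$. Therefore $P$ divides $Q$ over $F_1$, and in $F[\cV(P)]$ by Gauss's lemma.

\para
\noindent 4. {\it Property} (S3). Let $\xi$ be a solution of $P$ that specializes to $\eta$. By (D1), the specialization extends to a homomorphism $\pi:R\to A$, where $R$ is the inversive closure of $F\{\xi\}$. This is a domain generated over $F^*$ by the $g\xi_j$, $g\in G$. Let $R_0\subset R$ be generated over $F^*$ by
\[\cB=\{g\xi_j\mid g\in G,\ j\geq 2\}\cup\{g\xi_1\mid\lambda(s_0)\leq\lambda(g)<\lambda(s_N)\}.\]
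By (b), the images of these elements are algebraically independent over $K$, so $\pi$ is injective on $R_0$.

Let $I^+$ and $I^-$ be the leading coefficients of $P$ as a polynomial in $s_Ny_1$ and in $s_0y_1$, respectively. They are not multiples of $P$. By (S2) they do not vanish at $\eta$, so they do not vanish at $\xi$. Apply $g\in G$ to the equation $P(\xi)=0$. Since $g(I^+(\xi))\neq 0$, the element $gs_N\xi_1$ is algebraic over $R_0[gs_0\xi_1,\ldots,gs_{N-1}\xi_1]$. By increasing induction on $\lambda(g')$, every $g'\xi_1$ with $\lambda(g')\geq\lambda(s_N)$ is algebraic over $R_0$. Using $I^-$ and decreasing induction, the same holds for $\lambda(g')<\lambda(s_0)$.

Thus $R$ is algebraic over $R_0$. Every nonzero ideal of $R$ then contains a nonzero element of $R_0$, and so $\pi$ is injective.
\end{proof}

Together with the necessity proved in \cite{Ben}, this gives the criterion for all $m$. Namely, all the irreducible nonconstant difference polynomials over $F$ have solutions verifying (S1), (S2) and (S3) if and only if $F$ is closable.

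\begin{ex}
Let $m=3$, let $K$ be an algebraically closed $G$-field of characteristic zero and let $0\neq c\in K$. With $C$ as in \eqref{eq-conic}, the polynomial
\[P=(\sigma_3y)^2-c\,C(y)\]
is irreducible. We can take $\lambda(\sigma_i)=i$, so that $g_1=\sigma_1$, $g_2=\sigma_2\sigma_1^{-1}$, $g_3=\sigma_3\sigma_2^{-1}$, and $H$ is generated by $\sigma_2\sigma_1^{-2}$ and $\sigma_3\sigma_1^{-3}$. The solution $\eta$ takes generic values on the layers $\lambda=0,1,2$. Its values on the next layer are the $H$-transforms of one square root of $c\,C(\eta)$. All the remaining choices of signs are made by the automorphism $\varphi$ in the proof of Theorem \ref{thm-system}.
\end{ex}

The solution in Theorem \ref{thm-main} is again closable, so the construction can be iterated.

\begin{cor}\label{cor-closed}
Every closable difference field is contained in an algebraically closed $G$-field $L$ such that every polynomial in $L\{y\}^*\setminus L$ has a zero in $L$.
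\end{cor}
\begin{proof}
Let $K$ be an algebraically closed $G$-field and $Q\in K\{y\}^*\setminus K$. A transform of $Q$ belongs to $K\{y\}$, and it has the same zeros in $G$-fields. By Theorem \ref{thm-main}, applied to an irreducible factor, $Q$ has a zero in an algebraically closed $G$-field extension of $K$. The union of a chain of algebraically closed $G$-fields is again one. By transfinite induction we obtain an extension in which all such $Q$ over $K$ have zeros. Repeating this countably many times and taking the union gives $L$.
\end{proof}

\section{Dimension and order bounds}\label{sec-dimension}

For $m=1$, all the components of a nonzero difference polynomial in $n$ unknowns have dimension $n-1$. In this section we show that this remains true, for every $m$, for the components with a closable generic zero, and that it is false for the others.

\para
Let $L$ be as in Corollary \ref{cor-closed} and let $\Lambda=L((t^{\bbR}))$ be the field of Hahn series, with its valuation $v$. It is algebraically closed \cite{Mac}, and it is a $G$-field under the action on coefficients. The valuation of a polynomial over $\Lambda$ is the least valuation of its coefficients. The next result is proved by the Newton polygon method, whose use for isometric difference operators is well known, see for instance \cite{BMS}. The new point is that all the residual equations can be solved in $L$.

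\begin{prop}\label{prop-newton}
Let $Q\in\Lambda\{y\}^*$ have valuation zero, and assume that its reduction $\overline{Q}\in L\{y\}^*$ verifies $\overline{Q}(0)=0$. Then $Q$ has a zero $a\in\Lambda$ with $v(a)>0$.
\end{prop}
\begin{proof}
Given $a\in\Lambda$ and $\gamma\in\bbR$, divide $Q(a+t^\gamma y)$ by the power of $t$ that makes its valuation zero. Let $R_{a,\gamma}\in L\{y\}^*$ be the reduction of the result. For $u\in L$ and $a'\in\Lambda$,
\begin{equation}\label{eq-shift}
v(a'-a-ut^\gamma)>\gamma\quad\Longrightarrow\quad R_{a',\gamma}(y)=R_{a,\gamma}(u+y).
\end{equation}
Let us assume that the result is false. If $v(a)>0$, write $Q(a+y)=\sum_jQ_j$, with $Q_j$ homogeneous of degree $j$. Then $Q_0\neq 0$, and $Q$ is not constant, so we can define the real number
\[\gamma(a):=\max\left\{\frac{v(Q_0)-v(Q_j)}{j}\ \Big|\ j\geq 1,\ Q_j\neq 0\right\}.\]
Observe that $R_{a,\gamma}(0)=0$ if and only if $\gamma<\gamma(a)$, and that $R_{a,\gamma(a)}$ is not constant. Since $R_{0,0}=\overline{Q}$, we have $\gamma(0)>0$.

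For every countable ordinal $\alpha$, we define recursively
\[a_\alpha:=\sum_{\beta<\alpha}u_\beta t^{\gamma_\beta},\qquad\gamma_\alpha:=\gamma(a_\alpha),\]
and we choose a zero $u_\alpha\in L$ of $R_{a_\alpha,\gamma_\alpha}$. Assume that the $\gamma_\beta$, $\beta<\alpha$, are positive and strictly increasing. Then $a_\alpha\in\Lambda$ and $v(a_\alpha)>0$. For $\beta<\alpha$, \eqref{eq-shift} gives
\[R_{a_\alpha,\gamma_\beta}(0)=R_{a_\beta,\gamma_\beta}(u_\beta)=0,\]
so $\gamma_\alpha>\gamma_\beta$. We obtain an uncountable well ordered set of real numbers, which is impossible.
\end{proof}

\begin{thm}\label{thm-dim}
Let $0\neq P\in F\{y_1,\ldots,y_n\}$. Every closable solution $p$ of $P$ is a specialization of a closable solution of dimension $n-1$. In particular, $p$ lies on a component of dimension $n-1$.
\end{thm}
\begin{proof}
Let $K$ be an algebraically closed $G$-field containing $F\langle p\rangle$. Let $c_j,u_j$, $j=2,\ldots,n$, be difference indeterminates over $K$. By Corollaries \ref{cor-free} and \ref{cor-closed}, we can take $L$ containing $K\langle c,u\rangle$. Define
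\[Q(y):=P(p_1+y,\ p_2+c_2y+u_2t,\ \ldots,\ p_n+c_ny+u_nt).\]
Its reduction is $P(p_1+y,p_2+c_2y,\ldots,p_n+c_ny)$, which vanishes at $y=0$. It is nonzero, because the transforms of $y,c_2y,\ldots,c_ny$ are algebraically independent over $K$.

By Proposition \ref{prop-newton}, $Q$ has a zero $a$ with $v(a)>0$. Let $\xi_1=p_1+a$ and $\xi_j=p_j+c_ja+u_jt$ for $j\geq 2$. Then $\xi\in\Lambda^n$ is a closable solution of $P$, and the residue map specializes $\xi$ to $p$. The field $K\langle c,\xi\rangle$ contains $u_2t,\ldots,u_nt$, whose transforms are algebraically independent over $K\langle c\rangle$. By (D3), the dimension of $\xi$ over $F$ is at least $n-1$. No solution of $P$ has dimension $n$, so the result follows from (D2) and (D3).
\end{proof}

We prove next that the word ``closable'' cannot be removed. Let $K$, $F_0$, $r$ and $x$ be as in Example \ref{ex-bad}, where $K$ may be algebraically closed. Let
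\begin{equation}\label{eq-P0}
P_0(y,z):=\prod_{\epsilon\in\{\pm1\}^3}\left(z+\epsilon_0\sqrt{y}+\epsilon_1\sqrt{\sigma_1y}+\epsilon_2\sqrt{\sigma_2y}\right)\in K\{y,z\}.
\end{equation}
This polynomial is monic in $z$, and its eight roots are distinct and conjugate over $K(y,\sigma_1y,\sigma_2y)$. Hence it is irreducible. Since $1+r-(1+r)=0$, the pair $p=(x,0)$ is a solution of $P_0$. The argument below tracks a sign attached to each cell of the lattice. Signs of this kind appear in Leaf's study of the Kashaev equation \cite{Leaf}.

\begin{thm}\label{thm-counter}
Let $m\geq 2$. If $(\xi,\zeta)$ is a solution of $P_0$ that specializes to $p$, then $\zeta=0$. Consequently, the irreducible polynomial $P_0$ in two unknowns has a component of dimension zero.
\end{thm}
\begin{proof}
Let $R=K\{\xi,\zeta\}$ and $E=K\langle\xi,\zeta\rangle$, and let $\pi:R\to F_0$ be the specialization. Let us assume that $\zeta\neq 0$. In an algebraic closure of $E$, there are square roots $\alpha_0,\alpha_1,\alpha_2$ of $\xi,\sigma_1\xi,\sigma_2\xi$ such that
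\[\alpha_0+\alpha_1+\alpha_2=\zeta.\]
The three radicands are nonzero and pairwise distinct, because their images $x$, $r^2x$ and $(1+r)^2x$ are. Thus no nonempty subsum of the $\alpha_i$ is zero. An $E$-automorphism of $E(\alpha_0,\alpha_1,\alpha_2)$ changes some signs and fixes $\zeta$, so it changes none. Therefore all the $\alpha_i$ belong to $E$.

It follows that $\alpha_i=\epsilon_i\sigma_i\alpha_0$, with $\epsilon_i=\pm1$, for $i=1,2$. Let $w_i=\alpha_0\alpha_i$. Then
\[\frac{w_1}{\xi}\,\sigma_1\!\left(\frac{w_2}{\xi}\right)=\epsilon_1\epsilon_2\,\frac{\sigma_1\sigma_2\alpha_0}{\alpha_0}=\frac{w_2}{\xi}\,\sigma_2\!\left(\frac{w_1}{\xi}\right),\]
that is,
\begin{equation}\label{eq-flat}
w_1\cdot\sigma_1w_2\cdot\sigma_2\xi=w_2\cdot\sigma_2w_1\cdot\sigma_1\xi.
\end{equation}
Squaring $\alpha_0+\alpha_1=\zeta-\alpha_2$ and $\alpha_0+\alpha_2=\zeta-\alpha_1$, we obtain
\begin{align*}
2w_1&=\sigma_2\xi-\xi-\sigma_1\xi+\zeta(\zeta-2\alpha_2),\\
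2w_2&=\sigma_1\xi-\xi-\sigma_2\xi+\zeta(\zeta-2\alpha_1).
\end{align*}
The ring $R[\theta\alpha_i\mid\theta\in\Theta,\ i=0,1,2]$ is integral over $R$. So $\pi$ extends to a ring homomorphism from it to an algebraic closure of $F_0$, which need not respect the operators. Apply $\theta\in\Theta$ to the last two identities, and then apply $\pi$. Since $\pi(\theta\zeta)=0$, we get
\[\pi(\theta w_1)=\theta(rx),\qquad\pi(\theta w_2)=-\theta((1+r)x).\]
The left side of \eqref{eq-flat} is then mapped to $-r^3(1+r)^3x^3$, and the right side to $r^3(1+r)^3x^3$. This is a contradiction.

Hence the generic zero of any component through $p$ verifies $\zeta=0$. Then $\xi$ is a zero of the nonzero polynomial $P_0(y,0)=C(y)^2$, and the component has dimension zero.
\end{proof}

To finish, we consider order bounds. The {\sf Jacobi number} of a system $f_1,\ldots,f_n$ in $n$ unknowns is
\[J:=\max_\mu\sum_{i=1}^n\ord(f_i,y_{\mu(i)}),\]
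where $\mu$ runs over all permutations. Here $\ord(f,y)$ is the largest total degree of a $\theta$ such that $\theta y$ appears in $f$, or $-\infty$ if there is none. For the generic zero $\eta$ of a component, let
\[\omega(k):=\trdeg\ K(\theta\eta\mid\deg\theta\leq k)/K.\]
For $m=1$ and components of dimension zero, $\omega(k)\leq J$ by \cite{HFrob}. The corresponding bound for $m$ operators would be
\[\omega(k)\leq J\,\frac{k^{m-1}}{(m-1)!}+O(k^{m-2}).\]
We show that it fails, following the way in which Cohn related order and dimension for differential equations \cite{Cohn83}.

\begin{cor}
Let $m\geq 2$, $s\geq 2$ and $D=\sigma_1^s-1$. The system
\[f_1=P_0(Dy_1,Dy_2),\qquad f_2=y_3,\qquad f_3=y_3(y_1+y_2)\]
has Jacobi number $s+1$. It has a component of dimension zero with
\[\omega(k)\geq 2s\,\frac{k^{m-1}}{(m-1)!}+O(k^{m-2}).\]
\end{cor}
\begin{proof}
The rows of the order matrix are $(s+1,s,-\infty)$, $(-\infty,-\infty,0)$ and $(0,0,0)$, so $J=s+1$.

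Adjoin to $F_0$ algebraic indeterminates $\theta q_1$ and $\theta q_2$, for the $\theta\in\Theta$ of degree less than $s$ in $\sigma_1$. The rules $\sigma_1^sq_1=q_1+x$ and $\sigma_1^sq_2=q_2$ make this a difference field. Then $(q_1,q_2,0)$ is a solution of the system, with $(Dq_1,Dq_2)=p$.

Let $\eta$ be the generic zero of a component through this solution. The pair $(D\eta_1,D\eta_2)$ is a solution of $P_0$ that specializes to $p$. By Theorem \ref{thm-counter}, we have $D\eta_2=0$ and $C(D\eta_1)=0$. Since $\eta_3=0$ too, the component has dimension zero. Finally, $\omega(k)$ is at least the number of indeterminates $\theta q_1$, $\theta q_2$ with $\deg\theta\leq k$, which gives the inequality.
\end{proof}

\section{Conclusions}

Given an irreducible difference polynomial $P$ over a closable difference field, with any number of operators, a solution of $P$ has been constructed that is the generic zero of a component of the expected dimension. The construction has three steps:
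\begin{enumerate}
\item Cut the lattice of operators into layers that separate the support of $P$, and take generic values on the strip spanned by the support, without its top layer.
\item Extend the operators that preserve the layers to the algebraic closure of these values, and solve one algebraic system to obtain the top layer.
\item Use the uniqueness of that extension to realize the shift between layers as an automorphism that commutes with them.
\end{enumerate}
This completes the criterion of Bentsen. For one equation, it was also shown that the theorem on the dimension of components holds for closable solutions. For arbitrary solutions it fails when $m\geq 2$, and the Jacobi bound fails with it.

\para
We do not know whether every closable solution of $e$ difference polynomials in $n$ unknowns lies on a component of dimension at least $n-e$, when $m\geq 2$ and $e\geq 2$. The same question can be asked about the Jacobi bound, for components with a closable generic zero. Since Theorem \ref{thm-closure} holds for all torsion free groups, it would also be interesting to determine the noncommutative groups of operators for which the existence theorem remains true.

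\begin{thebibliography}{99}

\bibitem{BMS} L. B\'elair, A. Macintyre, T. Scanlon. Model theory of the Frobenius on the Witt vectors. Amer. J. Math. 129 (2007), 665--721.

\bibitem{Ben} I. Bentsen. The existence of solutions of abstract partial difference polynomials. Trans. Amer. Math. Soc. 158 (1971), 373--397.

\bibitem{CH} Z. Chatzidakis, E. Hrushovski. Model theory of difference fields. Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{Cohn48} R. M. Cohn. Manifolds of difference polynomials. Trans. Amer. Math. Soc. 64 (1948), 133--172.

\bibitem{Cohn} R. M. Cohn. Difference Algebra. Interscience, New York, 1965.

\bibitem{Cohn83} R. M. Cohn. Order and dimension. Proc. Amer. Math. Soc. 87 (1983), 1--6.

\bibitem{HFrob} E. Hrushovski. The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.

\bibitem{HGr} E. Hrushovski. Groupoids, imaginaries and internal covers. Turkish J. Math. 36 (2012), 173--198.

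\bibitem{Kikyo} H. Kikyo. On generic predicates and automorphisms. RIMS K\^oky\^uroku 1390 (2004), 1--8.

\bibitem{Leaf} A. Leaf. The Kashaev equation and related recurrences. SIGMA 15 (2019), 012.

\bibitem{Levin} A. Levin. Difference Algebra. Algebra and Applications 8, Springer, 2008.

\bibitem{Mac} S. MacLane. The universality of formal power series fields. Bull. Amer. Math. Soc. 45 (1939), 888--890.

\bibitem{Rueda} S. L. Rueda. Differential elimination by differential specialization of Sylvester style matrices. arXiv preprint, October 2013.

\bibitem{Shelah} S. Shelah. Classification Theory and the Number of Nonisomorphic Models, 2nd edition. North-Holland, Amsterdam, 1990.

\end{thebibliography}

\end{document}
```

Correction to the source above: the line labelled `eq-flat` contains a typesetting slip and should read

```latex
w_1\cdot\sigma_1w_2\cdot\sigma_2\xi=w_2\cdot\sigma_2w_1\cdot\sigma_1\xi.
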